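# Noise-induced jitter of dispersion-managed solitons: a nonlinear theory without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that soliton perturbation theory describes the full dispersion-managed nonlinear Schrödinger (DMNLS) equation, for every dispersion map with positive average dispersion and every ground state whose energy lies outside a discrete set. The ground state need not be unique, real, even or nondegenerate. We obtain evolution equations for energy, frequency and timing, with errors quadratic in the accumulated perturbation and constants independent of distance. A phase equation follows when the ground state is isolated. For wide-band amplifier noise of strength $\epsilon$ we deduce the Gordon–Haus law, including its tails, for up to $c\,\epsilon^{-2}$ amplifiers; this power of $\epsilon$ is optimal. We also prove that importance sampling along the adjoint modes estimates a tail probability $p$ with $O(\sqrt{\log(1/p)})$ samples in an explicit range of parameters.

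## I. Introduction

Amplifier noise makes the energy, frequency, timing and phase of an optical soliton wander [2,3], and the largest excursions cause transmission errors. In a dispersion-managed link the slow evolution of the pulse obeys the DMNLS equation [4,5], whose solitons are not known in closed form.

Li, Spiller and Biondini [1] constructed four linear modes of such a soliton from the invariances of the equation. They derived first-order equations for the soliton parameters and used them to bias Monte-Carlo simulations, extending a method designed for the NLS equation [6]. Spiller and Biondini [7] later treated large phase changes and optimal biasing paths. These derivations are formal. They take the profile to be real and even, and they assume that the four modes span the generalized nullspace of the linearization. They also give no error estimate. In particular, Ref. [1] leaves open whether noise collected by internal modes [8] can compete with the parameter jitter.

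The rigorous literature does not settle these points. The set of DMNLS ground states is nonempty and orbitally stable [9,10], but this gives no law of motion. For the NLS equation, Debussche and Gautier [11] proved upper and lower bounds for timing tails at a fixed distance. Their bounds agree in order but not in their constants, and they note the difficulty of justifying the reduction to soliton parameters. Rigorous stochastic modulation theories exist for the KdV equation [12–14], where the spectral properties of the soliton are known. We know of no published proof of nondegeneracy for dispersion-managed solitons at general map strength. Uniqueness can actually fail (Appendix 3).

Here we justify the perturbation theory without any information on the spectrum. The main tool is a nonnegative conserved quantity $V$ that vanishes exactly on the ground states. Nonnegativity forces its gradient to be $O(\sqrt V)$, so a perturbed pulse nearly solves the profile equation. Its tails are then $O(\sqrt V)$, and the momentum they carry is $O(V)$. This holds even if the pulse shape drifts along extra zero modes.

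Several ingredients are borrowed. Pulse moments are a standard tool in jitter calculations [15]. Truncated centers of mass appear in Refs. [16,17], and Ref. [17] uses variational stability in place of linearization. The gradient bound for nonnegative functions is Glaeser's [18]. The use of analyticity to describe degenerate solution sets goes back to Dancer [19].

The paper is organized as follows. In Section II we construct the linear modes (Theorem 1) and derive the parameter equations (Theorem 2). In Section III we apply them to amplifier noise (Theorem 3) and to importance sampling (Theorem 4). The variational arguments are in the Appendix.

## II. Ground states and their perturbations

### A. The DMNLS equation and its ground states

We write the perturbed DMNLS equation as

$$
iu_t+\tfrac d2u_{xx}+\mathcal N(u)=i\epsilon h,\qquad 
\mathcal N(u)=\int T_{-r}\big(|T_ru|^2T_ru\big)\,d\mu(r). \tag{2.1}
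$$

Here $t$ is distance, $x$ is retarded time, $d>0$ is the average dispersion and $T_r=e^{ir\partial_x^2/2}$. The measure $\mu$ is the distribution of the accumulated zero-mean dispersion over one period, weighted by the local power. We assume only that $\mu$ is a nonzero finite positive measure supported in some interval $[-s,s]$. Loss and lumped amplification are therefore allowed. For a lossless two-step map of strength $s$, $\mu$ is uniform on $[-s,s]$.

Let $\langle u,v\rangle=\operatorname{Re}\int\bar uv\,dx$. Gradients refer to this pairing, $\|\cdot\|$ is the $L^2$ norm, and $\|\cdot\|_k$ is the $H^k$ norm. The energy, momentum and Hamiltonian are

$$
E=\|u\|^2,\qquad P=\langle-iu_x,u\rangle,\qquad 
H=\tfrac d2\|u_x\|^2-\tfrac12Q,
$$

where $Q=\int\|T_ru\|_{L^4}^4\,d\mu(r)$. The mean frequency is $\Omega=P/E$, and (2.1) reads $u_t=-\frac i2\nabla H+\epsilon h$.

The cubic map $\mathcal N$ is bounded on each $H^k$, $k\ge1$, and $Q\le\mu(\mathbb R)\|u\|^3\|u_x\|$. The usual arguments (cf. [10]) give global solutions in $H^1$ for $h\in L^1_{\rm loc}(\mathbb R;H^1)$. When $h=0$ they conserve $E$, $P$ and $H$.

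Let $H_*(E)$ be the infimum of $H$ at energy $E$. A *ground state* is a minimizer $f$. It generates the soliton $e^{i\lambda^2t/2}f$, where

$$
\lambda^2f-df''=2\mathcal N(f),\qquad \lambda^2E=Q(f)-2H_*(E). \tag{2.2}
$$

The next lemma is essentially known [9,10]. Appendix 1 proves it for our class of measures.

**Lemma 1.** *The function $H_*$ is negative and continuous, and $H_*(E)/E$ is concave. If $E(u_n)\to E>0$ and $H(u_n)\to H_*(E)$, then a subsequence of translates of $u_n$ converges in $H^1$ to a ground state.*

Multiplication by $e^{-i\Omega x}$ leaves $E$ and $Q$ unchanged. Hence

$$
D(u):=H-\frac{dP^2}{2E}-H_*(E)=H(e^{-i\Omega x}u)-H_*(E)\ge0. \tag{2.3}
$$

In particular, ground states have $P=0$.

### B. Linear modes

The phase, translation and Galilean modes come from exact invariances. The amplitude mode requires a differentiable family of solitons, which the following theorem provides. It is proved in Appendix 2.

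**Theorem 1.** *There is a set $\Sigma\subset(0,\infty)$, without accumulation points in $(0,\infty)$, with the following properties for every $E_0\notin\Sigma$.*

*(i) $H_*$ is real-analytic near $E_0$. All ground states $f$ of energy $E_0$ share the values*

$$
\lambda_0^2=-2H_*'(E_0),\qquad K_0:=\|f'\|^2=\frac{\lambda_0^2E_0+4H_*(E_0)}{d}.
$$

*The function $\lambda(E)^2=-2H_*'(E)$ satisfies $(\lambda^2)'(E_0)\ge2Q(f)/E_0^2>0$.*

*(ii) Every such $f$ lies on a curve $E\mapsto f_E$ of ground states of energy $E$, analytic in every $H^k$.*

From now on we fix $E_0\notin\Sigma$. The constants $c,C,\rho_0,R_0$ and those implied by $O(\cdot)$ depend only on $d$, $\mu$ and $E_0$.

Lemma 2 below shows that $xf\in H^1$. (Exponential decay for general dispersion profiles is proved in [20].) Place the centroid of $f$ at the origin and let $y=\partial_Ef_E$ at $E_0$. Differentiating $E(f_E)=E$ and $P(f_E)=0$ gives $\langle f,y\rangle=\frac12$ and $\langle if',y\rangle=0$. By adding multiples of $if$ and $f'$ to $y$, we also arrange $\langle if,y\rangle=\langle xf,y\rangle=0$. The modes and their adjoints are then:

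| Parameter | Mode | Adjoint mode |
|---|---|---|
| energy | $y$ | $2f$ |
| frequency | $ixf$ | $-2if'/E_0$ |
| timing | $-f'$ | $2xf/E_0$ |
| phase | $if$ | $2iy$ |

These four relations and $\langle xf,f'\rangle=-E_0/2$ show that the two columns are biorthonormal. No reality or parity of $f$ is needed. By Theorem 1(i), the factor $\frac12\,dE/d\lambda$, which is the denominator in the amplitude and phase equations of Ref. [1], is finite and positive. We do not claim that the four modes span the generalized nullspace.

### C. Parameter changes under a general perturbation

We measure the size of a perturbation by

$$
V(u)=D(u)+(E-E_0)^2+P^2 .
$$

This quantity is conserved when $h=0$. By Lemma 1, the $H^1$ distance from $u$ to the ground states of energy $E_0$ tends to zero with $V(u)$.

Call a function $g$ *$\rho$-localized* if

$$
g=\varphi+w,\qquad \|\varphi\|_2+\|x\varphi\|_1\le C,\qquad \|w\|_1\le C\rho. \tag{2.4}
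$$

For $\rho\le1$ this property survives, with a larger $C$, under $g\mapsto|g|^2g$. It also survives under $T_\sigma$ for $|\sigma|\le2s$, since $xT_\sigma\varphi=T_\sigma(x\varphi-i\sigma\varphi')$. It implies

$$
\|g\|_{H^1(|x|>R)}\le C(R^{-1}+\rho),\qquad R\ge1. \tag{2.5}
$$

Fix a smooth, odd, bounded function $\chi_1$ with bounded derivatives, such that $0<\chi_1'\le1$ and $\chi_1(x)=x$ for $|x|\le1$. For $R\ge1$ put $\chi(x)=R\chi_1(x/R)$. Differentiating $T_{r-\sigma}\chi T_\sigma g$ with respect to $\sigma$ gives

$$
T_r(\chi g)=\chi T_rg+i\int_0^rT_{r-\sigma}\big(\chi'\partial_x+\tfrac12\chi''\big)T_\sigma g\,d\sigma. \tag{2.6}
$$

Thus $\|T_r(\chi g)-\chi T_rg\|\le C\|g\|_1$ for $|r|\le s$, uniformly in $R$.

**Lemma 2.** *There is $\rho_0\in(0,1]$ such that the following hold whenever $\rho:=\sqrt{V(u)}\le\rho_0$.*

*(a) $\|\nabla V(u)\|_{-1}\le C\rho$, and $V(u+k)\le V(u)+\langle\nabla V(u),k\rangle+C\|k\|_1^2$ for $\|k\|_1\le\rho_0$.*

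*(b) $\|u_x\|^2=K_0+O(\rho)$.*

*(c) A translate of $u$ is $\rho$-localized.*

*Proof.* The functions in question are bounded in $H^1$. By Theorem 1(i), $V$ has bounded second derivatives on a fixed neighborhood of them, which gives the Taylor bound. Choose $k$ of norm $\rho$ in the direction of steepest descent. Then $0\le\rho^2-\rho\|\nabla V\|_{-1}+C\rho^2$, which proves (a). If $\rho=0$, then $u$ minimizes $V$ and $\nabla V(u)=0$.

Since $|P|\le\rho$ and $|E-E_0|\le\rho$, part (a) gives

$$
(\lambda_0^2-d\partial_x^2)u=2\mathcal N(u)+\mathcal R,\qquad \|\mathcal R\|_{-1}\le C\rho. \tag{2.7}
$$

Pair this with $u$ and substitute $Q=d\|u_x\|^2-2H$. The result is $d\|u_x\|^2=\lambda_0^2E+4H+O(\rho)$. As $H=H_*(E_0)+O(\rho)$, this proves (b).

For (c), fix a small $\eta>0$. By Lemma 1, if $\rho_0$ is small enough, a translate of $u$ lies as close as we like to a fixed compact subset of $H^1$. After this translation there is an $x_0$, independent of $u$, such that $|T_ru|^2\le\eta$ for $|x|>x_0$ and $|r|\le s$. Applying (2.6) twice, we find

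$$
\|\chi\mathcal N(u)\|\le C+\int\big\|\chi|T_ru|^2T_ru\big\|\,d\mu\le C_\eta+\mu(\mathbb R)\,\eta\,\|\chi u\|.
$$

By (2.7),

$$
(\lambda_0^2-d\partial_x^2)(\chi u)=2\chi\mathcal N(u)+\chi\mathcal R-d(2\chi'u_x+\chi''u),
$$

and $\|\chi\mathcal R\|_{-1}\le CR\rho$. For small $\eta$ we can absorb the term containing $\|\chi u\|$. This yields

$$
\|\chi u\|_1\le C(1+R\rho).
$$

Let $\psi=2(\lambda_0^2-d\partial_x^2)^{-1}\mathcal N(u)$. Then $\|\psi\|_3\le C$ and $\|u-\psi\|_1\le C\rho$. If $\rho=0$, letting $R\to\infty$ proves (c). Otherwise take $R=1/\rho$, so that $\|\chi\psi\|_1\le C$.

Put $\varphi=\vartheta(x/R)\psi$, where $\vartheta$ is smooth, supported in $[-1,1]$ and equal to 1 on $[-\frac12,\frac12]$. Then $x\varphi=\vartheta(x/R)\chi\psi$ is bounded in $H^1$. Moreover, $\psi-\varphi$ is the product of $\chi\psi$ and $(1-\vartheta(x/R))/\chi$. The second factor and its derivative are $O(1/R)=O(\rho)$. This proves (c). ∎

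We define the *timing* $X=X_R(u)$ of any $u\ne0$ by

$$
\int\chi(x-X)|u|^2\,dx=0. \tag{2.8}
$$

The integral is strictly decreasing in $X$ and takes both signs, so $X$ is unique and depends smoothly on $u\in L^2$. Unlike the centroid, it is insensitive to weak radiation far from the pulse. With $M=\int\chi'(x-X)|u|^2dx$, we have

$$
\nabla E=2u,\qquad \nabla\Omega=\frac2E(-i\partial_x-\Omega)u,\qquad \nabla X=\frac2M\chi(x-X)u. \tag{2.9}
$$

At a ground state these are the first three adjoint modes, the last one in the limit $R\to\infty$.

**Lemma 3.** *There is $R_0$ such that, if $\rho=\sqrt{V(u)}\le\rho_0$ and $R_0\le R\le\rho^{-2}$, then $u(\cdot+X)$ is $\rho$-localized. Moreover $\|\nabla X\|\le C(1+R\rho)$, and the second derivative of $X$ on $L^2$ is $O(R)$.*

*Proof.* Translate $u$ as in Lemma 2(c), and let $F(a)=\int\chi(x-a)|u|^2dx$. Then $|F(0)|\le C(1+R\rho^2)\le C$. For $R_0$ large and $\rho_0$ small, (2.5) gives $-F'(a)\ge E_0/2$ when $|a|\le R/2$. Hence $|X|\le C$ and $M\ge E_0/2$. The first two claims follow.

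Now set $X=0$, and let $X'$ and $X''$ be derivatives in a direction $k$. Differentiating (2.8) twice gives

$$
MX''=2\langle\chi k,k\rangle-4X'\langle\chi'u,k\rangle+(X')^2\!\int\chi''|u|^2dx=O(R\|k\|^2),
$$

because $|\chi|\le CR$ and $|\chi''|\le C/R$. ∎

A ground state $f$ is *isolated* if all nearby ground states of the same energy are its translates and phase rotations. This is weaker than nondegeneracy. In that case translate $f$ and $y$ together so that $X_{R_0}(f)=0$. Near the orbit of $f$ we define the phase at the pulse center by

$$
\Phi(u)=\arg\int\bar y\big(x-X_{R_0}(u)\big)\,u(x)\,dx .
$$

**Theorem 2.** *Let $u$ solve (2.1). As long as $V\le\rho_0^2$ and $R_0\le R\le1/V$, the following hold for almost every $t$:*

$$
\Big|\frac{d\sqrt V}{dt}\Big|\le C\epsilon\|h\|_1,\qquad 
\dot E=\epsilon\langle\nabla E,h\rangle,\qquad 
\dot\Omega=\epsilon\langle\nabla\Omega,h\rangle, \tag{2.10}
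$$

$$
\dot X=d\,\Omega+\epsilon\langle\nabla X,h\rangle+O(V+R^{-2}). \tag{2.11}
$$

*If $u(0)$ is an isolated ground state $f$, then $\nabla\Phi(f)=2iy$ and, for $\rho_0$ small enough,*

$$
\dot\Phi=\tfrac12\big(\lambda(E)^2+d\,\Omega^2\big)+\epsilon\langle\nabla\Phi,h\rangle+o(\sqrt V). \tag{2.12}
$$

*The last term is $o(\sqrt V)$ as $V\to0$, uniformly in $t$.*

These are the parameter equations of Ref. [1], with the adjoint modes built from the actual pulse. (The phase used there is $\Phi-\Omega X$.) For a solution starting at a ground state, $V=O\big((\epsilon\int\|h\|_1dt)^2\big)$, whatever the distance.

*Proof.* Equations (2.10) follow from the conservation laws and Lemma 2(a).

For (2.11), translate so that $X=0$ at the instant considered, and put $\rho=\sqrt V$. Differentiating (2.8) gives

$$
M\dot X=d\operatorname{Im}\!\int\chi'\bar uu_x\,dx+2\langle\chi u,i\mathcal N(u)\rangle+2\epsilon\langle\chi u,h\rangle .
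$$

Both $\chi'-1$ and $\chi''$ vanish for $|x|\le R$. By Lemma 3 and (2.5), $M=E+O(V+R^{-2})$, and the first term on the right is $dP+O(V+R^{-2})$.

For the nonlinear term write $U_r=T_ru$. By (2.6),

$$
T_r(\chi u)=\chi U_r+ir\,\partial_xU_r+i\int_0^rT_{r-\sigma}\big((\chi'-1)\partial_x+\tfrac12\chi''\big)U_\sigma\,d\sigma .
$$

Pair this with $i|U_r|^2U_r$. The first term gives zero because $\chi$ is real. The second gives the integral of a derivative. Therefore

$$
\langle\chi u,i\mathcal N(u)\rangle=\int\!\!\int_0^r\Big\langle\big((\chi'-1)\partial_x+\tfrac12\chi''\big)U_\sigma,\;T_{\sigma-r}\big(|U_r|^2U_r\big)\Big\rangle\,d\sigma\,d\mu(r).
$$

This pairing involves only the region $|x|>R$. Both $U_\sigma$ and $T_{\sigma-r}(|U_r|^2U_r)$ are $\rho$-localized. By (2.5) the expression is $O((R^{-1}+\rho)^2)$, which proves (2.11).

It remains to treat the phase. By isolation, continuity and Lemma 1, $u$ stays near the orbit of $f$, at a distance that tends to zero with $V$. Since $\int\bar yf=\frac12$ and $\operatorname{Im}\int\bar y'f=0$, differentiation gives $\nabla\Phi(f)=2iy$. The map $u\mapsto\nabla\Phi(u)$ is continuous into $H^1$. The symmetries give $\langle\nabla\Phi,iu\rangle=1$ and $\langle\nabla\Phi,u_x\rangle=0$. From (2.3),

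$$
-\tfrac i2\nabla H=-\tfrac i2\nabla D-d\,\Omega u_x+\tfrac i2\big(\lambda(E)^2+d\,\Omega^2\big)u .
$$

Thus the remainder in (2.12) is $\frac12\langle\nabla D(u),v\rangle$, where $v=i\nabla\Phi(u)$. By symmetry we may take $u$ close to $f$, so that $v$ is close to $-2y$.

The nonnegative function $D$ vanishes on the curve $f_E$ and on its translates and rotations. Hence $D''(f)[y,y]=0$. Given $\eta>0$, continuity provides $\tau_0>0$ such that, for $u$ close enough to $f$,

$$
0\le D(u+\tau v)\le D(u)+\tau\langle\nabla D(u),v\rangle+\eta^2\tau^2,\qquad|\tau|\le\tau_0 .
$$

When $V$ is small we may take $\tau=\pm\sqrt V/\eta$. Since $D\le V$, we obtain $|\langle\nabla D(u),v\rangle|\le2\eta\sqrt V$. ∎

## III. Rare events in amplified links

### A. Noise-induced jitter

Let $u(0)$ be any ground state of energy $E_0$. There are $N\ge2$ amplifiers, located at $t=nt_a$, and the link has length $T=Nt_a$. Between amplifiers $u$ solves (2.1) with $h=0$. The $n$th amplifier replaces the incoming pulse $u_n$ by $u_n+\epsilon\nu_n$, where

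$$
\nu_n=\Pi_B(\mathbf 1_{I_n}W_n). \tag{3.1}
$$

The $W_n$ are independent complex white noises, normalized as in Ref. [1], so that $\langle g,W_n\rangle$ has variance $\|g\|^2/2$. The filter $\Pi_B$ retains the frequencies $|\omega|\le B$. The window $I_n$ is an interval of length $4L$, chosen before $W_n$ is drawn, whose middle half contains $X(u_n)$. Thus the window need only move if the pulse leaves its middle half. We take $L,B\ge1$.

Let $g_n^E$ and $g_n^\Omega$ be $\nabla E(u_n)$ and $\nabla\Omega(u_n)$, normalized in $L^2$. They are exactly orthogonal, because $P-\Omega E=0$, and they are independent of $W_n$. Hence

$$
\alpha_n=\sqrt2\,\langle g_n^E,W_n\rangle,\qquad\beta_n=\sqrt2\,\langle g_n^\Omega,W_n\rangle
$$

are independent standard normal variables. Define the Gaussian predictions

$$
E_n^G=E_0+\epsilon\sqrt{2E_0}\sum_{j\le n}\alpha_j,\qquad
\Omega_n^G=\frac{\epsilon\sqrt{2K_0}}{E_0}\sum_{j\le n}\beta_j,\qquad
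X^G=d\,t_a\sum_{n<N}\Omega_n^G .
$$

The variance of $X^G$ has the cubic Gordon–Haus form

$$
\operatorname{Var}X^G=\frac{\epsilon^2d^2t_a^2K_0}{3E_0^2}\,(N-1)N(2N-1). \tag{3.2}
$$

Let $E_n$ and $\Omega_n$ be the true values just after the $n$th amplifier, and let $\Delta X$ be the true timing shift at the output. For deviations of $z\ge1$ standard deviations, put

$$
\delta=\epsilon\sqrt N\,z,\qquad
\kappa=\delta LB^3+\frac1L+\frac1B,\qquad
\kappa_X=\kappa+\frac1{\delta R^2}+\frac{1+R\delta LB^3}{T}.
$$

For instance, $R=1/\delta$ gives $\kappa_X=\kappa+\delta+(1+LB^3)/T$.

**Theorem 3.** *Suppose that $\kappa\le c$, $R\ge R_0$ and $R\delta^2LB^3\le c$. With probability at least $1-Ce^{-z^2}$,*

$$
\sup_{t\le T}V\le C\delta^2LB^3, \tag{3.3}
$$

$$
\max_{n\le N}\big(|E_n-E_n^G|+|\Omega_n-\Omega_n^G|\big)\le C\kappa\delta,\qquad
|\Delta X-X^G|\le C\kappa_X\,\delta T. \tag{3.4}
$$

The Gaussian predictions fluctuate on the scales $\delta$ and $\delta T$. So $\kappa$ and $\kappa_X$ are relative errors.

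*Proof.* Put $b=\delta\sqrt{LB^3}$. Then $B\delta\le b\le\kappa$ and $b^2\le\kappa\delta$.

We use two Gaussian estimates. Given the past, the covariance of $\nu_n$ in $H^1$ has eigenvalues $\sigma_j\le B^2$, with $\sum_j\sigma_j\le CLB^3$. The conditional expectation of $\exp(\|\nu_n\|_1^2/4B^2)$ is therefore

$$
\prod_j\Big(1-\frac{\sigma_j}{2B^2}\Big)^{-1/2}\le e^{CLB}.
$$

By Markov's inequality, with probability at least $1-e^{-z^2}$,

$$
\epsilon^2\sum_{n\le N}\|\nu_n\|_1^2\le Cb^2. \tag{3.5}
$$

Next, let $a_n$ be determined by the past, with $\|a_n\|\le A$. The exponential martingale inequality gives, with probability at least $1-2e^{-z^2}$,

$$
\max_{n\le N}\Big|\epsilon\sum_{j\le n}\langle a_j,W_j\rangle\Big|\le A\delta. \tag{3.6}
$$

*Control of $V$.* Stop at the first amplifier after which $V>C_1^2b^2$, where $C_1$ will be fixed below. In every use of (3.6) we set $a_n=0$ after that amplifier. For $c$ small, $C_1b\le\rho_0$, and the kicks allowed by (3.5) are smaller than $\rho_0$.

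Apply (3.6) to $a_n=\mathbf 1_{I_n}\Pi_B\nabla V(u_n)$. By Lemma 2(a) its norm is at most $CBC_1b$. Now sum the Taylor bounds of Lemma 2(a), recalling that $V$ is constant between amplifiers. Up to and including the stopping index we get

$$
V\le CC_1bB\delta+Cb^2\le C(C_1+1)b^2,
$$

with $C$ independent of $C_1$. Choose $C_1$ so that $C(C_1+1)<C_1^2$. Then no stopping occurs, and (3.3) holds.

By Lemma 2(a), $V\le Cb^2$ also on each segment from $u_n$ to $u_n+\epsilon\nu_n$. Since $Rb^2\le c$, Lemma 3 applies on these segments.

*Energy and frequency.* Both are constant between amplifiers. The jump of $\Omega$ at the $n$th amplifier is

$$
\epsilon\langle\mathbf 1_{I_n}\Pi_B\nabla\Omega(u_n),W_n\rangle+O(\epsilon^2\|\nu_n\|_1^2).
$$

Lemma 2(b) gives $\|\nabla\Omega(u_n)\|=2\sqrt{K_0}/E_0+O(b)$. By Lemma 3 and (2.4), the filter changes $\nabla\Omega(u_n)$ by $O(B^{-1}+b)$ in $L^2$, and the window changes it by $O(L^{-1}+b)$. Hence

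$$
\Big\|\mathbf 1_{I_n}\Pi_B\nabla\Omega(u_n)-\frac{2\sqrt{K_0}}{E_0}\,g_n^\Omega\Big\|\le C\kappa .
$$

Applying (3.6) to this difference, and using (3.5), we obtain $|\Omega_n-\Omega_n^G|\le C(\kappa\delta+b^2)\le C\kappa\delta$. The same argument works for $E$, with $\|\nabla E(u_n)\|=2\sqrt{E_0}+O(b)$.

*Timing.* By (2.11), propagation between amplifiers contributes

$$
d\,t_a\sum_{n<N}\Omega_n+O\big((b^2+R^{-2})T\big)=X^G+O\big((\kappa\delta+R^{-2})T\big).
$$

By Lemma 3, (3.5) and (3.6), the jumps contribute $O(\delta(1+Rb)+Rb^2)=O(\delta+Rb^2)$. Together these errors are $O(\kappa_X\delta T)$. ∎

### B. Tail probabilities and importance sampling

Let $Z$ be one of $\pm(E_N-E_0)$, $\pm\Omega_N$ or $\pm\Delta X$, divided by the standard deviation of its Gaussian prediction. The prediction for $Z$ has the form

$$
G=\sum_n(\xi_n\alpha_n+\xi_n'\beta_n),\qquad\sum_n(\xi_n^2+\xi_n'^2)=1,
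$$

with deterministic coefficients. They are constant in $n$ for energy and frequency. For timing, $\xi_n=0$ and $\xi_n'$ is proportional to $N-n$.

To estimate $p=\mathbb P(Z\ge z)$, we shift the mean of each $W_n$ by

$$
\frac z{\sqrt2}\big(\xi_ng_n^E+\xi_n'g_n^\Omega\big).
$$

This is the adjoint-mode biasing of Refs. [1,6], computed from the incoming pulse. It does not require extracting an underlying soliton. Let $\mathbb E_*$ denote expectation under the biased law. The likelihood ratio is exactly $e^{-zG+z^2/2}$, so

$$
Y=\mathbf 1_{\{Z\ge z\}}\,e^{-zG+z^2/2}
$$

satisfies $\mathbb E_*Y=p$. Let $\Psi(z)$ be the upper tail of the standard normal law.

**Theorem 4.** *Let $R_0\le R\le1/\delta$. Put $\hat\kappa=\kappa$ for energy and frequency, and $\hat\kappa=\kappa_X$ for timing. Suppose that $\hat\kappa\le c$, and let $\gamma=\hat\kappa\,(z^2+\log(1/\hat\kappa))$. Then*

$$
\Big|\log\frac p{\Psi(z)}\Big|\le C\gamma,\qquad\frac{\mathbb E_*Y^2}{p^2}\le Cz\,e^{C\gamma}. \tag{3.7}
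$$

*Proof.* Apply Theorem 3 with $\ell z$ in place of $z$, where $\ell^2=8+z^{-2}\log(1/\hat\kappa)$. This multiplies $\delta$ by $\ell$, and $\hat\kappa$ by at most $\ell$. The hypotheses hold because $\ell^2\hat\kappa$ is small.

The standard deviations are comparable to $\epsilon\sqrt N$ for energy and frequency, and to $\epsilon\sqrt N\,T$ for timing. Hence, outside an event of probability at most $C\hat\kappa e^{-8z^2}$,

$$
|Z-G|\le\eta:=C\ell^2\hat\kappa z .
$$

Here $\eta\le z/10$ and $z\eta\le C\gamma$. It follows that

$$
\Psi(z+\eta)-C\hat\kappa e^{-8z^2}\le p\le\Psi(z-\eta)+C\hat\kappa e^{-8z^2}.
$$

On $[0.9z,1.1z]$ we have $|\Psi'/\Psi|\le Cz$ and $\Psi\ge e^{-z^2}/C$. This proves the first bound.

For the second, use $\mathbb E_*Y^2=\mathbb EY$ and apply the Cauchy–Schwarz inequality on the exceptional event:

$$
\begin{aligned}
\mathbb EY&\le\mathbb E\big[\mathbf 1_{\{G\ge z-\eta\}}e^{-zG+z^2/2}\big]+Ce^{-4z^2}\big(\mathbb E\,e^{-2zG+z^2}\big)^{1/2}\\
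&=e^{z^2}\Psi(2z-\eta)+Ce^{-5z^2/2}\;\le\;Cz^{-1}e^{-z^2+C\gamma}.
\end{aligned}
$$

The first bound gives $p^2\ge C^{-1}z^{-2}e^{-z^2-C\gamma}$. Dividing completes the proof. ∎

### C. Discussion

If $\gamma\to0$, Theorem 4 gives $p/\Psi(z)\to1$, so the Gaussian tail is correct including its prefactor. If $\gamma$ is bounded, a fixed relative accuracy requires $O(z)=O(\sqrt{\log(1/p)})$ samples, compared with about $1/p$ for direct sampling. In the wider range $\hat\kappa\to0$, $z\to\infty$, we still have $\log p\sim-z^2/2$, and the number of samples is $p^{-o(1)}$.

For fixed large $L$ and $B$ and fixed $z$, the theorems allow $N$ up to a constant times $\epsilon^{-2}$. This power cannot be improved. The mean energy is exactly $E_0+4LB\epsilon^2N/\pi$, and this drift is comparable to the predicted standard deviation once $\epsilon\sqrt N\,LB$ is of order one.

Within this range, Theorem 3 answers the question about internal modes raised in Ref. [1]. The excess Hamiltonian $D$ accounts for internal modes and radiation together, and by (3.3) it grows at most linearly in $N$. These degrees of freedom do not affect the energy, frequency or timing jitter at leading order. This remains true if there are additional zero modes or Jordan blocks.

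For an isolated ground state the phase can be included. On the event (3.5) the kicks are small, so $u$ stays near the orbit of $f$. There $\Phi$ has bounded first and second derivatives, so its jumps sum to $O(\delta+b^2)$. Integrating (2.12) gives, with probability at least $1-Ce^{-z^2}$,

$$
\Delta\Phi=\tfrac12\lambda_0^2T+\tfrac12(\lambda^2)'(E_0)\,t_a\sum_{n<N}(E_n^G-E_0)+O(\delta+\kappa\delta T)+o(b)\,T .
$$

This yields the Gordon–Mollenauer law [3] when $\delta\to0$, $T\to\infty$ and $L,B\to\infty$ sufficiently slowly.

## IV. Conclusions

We have turned the formal perturbation theory of Ref. [1] into estimates for the nonlinear DMNLS equation. For energy, frequency and timing they hold for every dispersion map with $d>0$ and for every ground state with energy outside a discrete set. They give the jitter, its tails and the cost of importance sampling.

Several restrictions remain. We treat the averaged equation, with noise that is white in a finite band and window. The constants are not explicit, and we do not locate $\Sigma$. The phase law requires an isolated ground state. Finally, the deviations may span arbitrarily many standard deviations, but the changes in energy and frequency must remain small. Order-one energy changes, whose statistics are not Gaussian [1,21], are not covered.

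## Appendix: Variational properties of ground states

### 1. Proof of Lemma 1

The bound on $Q$ shows that $H_*$ is finite, and that sequences with bounded $E$ and $H$ are bounded in $H^1$. For $v_a(x)=\sqrt a\,v(ax)$ and $a\to0$, the kinetic term is $O(a^2)$, while $Q(v_a)\sim a\,\mu(\mathbb R)\|v\|_{L^4}^4$. Thus $H_*<0$. Also

$$
\frac{H_*(E)}E=\inf_{\|v\|=1}\Big(\frac d2\|v'\|^2-\frac E2Q(v)\Big)
$$

is concave, hence continuous. Since $H(\sqrt\theta\,u)\ge\theta^2H(u)$ for $0\le\theta\le1$, we have

$$
H_*(\theta E)\ge\theta^2H_*(E). \tag{A.1}
$$

For the sequence in the lemma, $Q(u_n)\ge-2H(u_n)$ stays away from zero. Moreover $Q(u_n)\le E(u_n)\int\|T_ru_n\|_{L^\infty}^2d\mu$. By dominated convergence, $\|T_ru_n\|_{L^\infty}$ fails to tend to zero for some $r$. After translating and passing to a subsequence, we therefore have $u_n\rightharpoonup f\ne0$ in $H^1$.

Put $w_n=u_n-f$ and $\theta=E(f)/E$. The Brezis–Lieb lemma [22] gives, for each $r$,

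$$
\|T_ru_n\|_{L^4}^4=\|T_rf\|_{L^4}^4+\|T_rw_n\|_{L^4}^4+o(1).
$$

By dominated convergence, $H(u_n)=H(f)+H(w_n)+o(1)$. The energy splits in the same way. Then (A.1) gives

$$
H_*(E)\ge\big(\theta^2+(1-\theta)^2\big)H_*(E),
$$

which forces $\theta=1$. Thus $u_n\to f$ in $L^2$ and $Q(u_n)\to Q(f)$. Lower semicontinuity shows that $f$ is a minimizer and that $\|u_n'\|\to\|f'\|$. ∎

### 2. Proof of Theorem 1

We use analytic cell decomposition in the o-minimal structure $\mathbb R_{\rm an}$ [23], in the following form. Consider a bounded set defined from real-analytic functions on compact cubes by finitely many equations, inequalities, Boolean operations and projections. Such a set is a finite union of analytic cells. Cells are built one coordinate at a time, starting from a point or an open interval, by taking the graph of an analytic function or the band between two such graphs. In particular, if a cell projects onto an interval of the first coordinate, each of its points lies on an analytic section over that interval.

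Fix a compact interval $J\subset(0,\infty)$. By Lemma 1, the ground states with energy in $J$ form a compact set modulo translations. By (2.2), $\lambda$ is positive and continuous on this set. These ground states are zeros of the analytic map

$$
\mathcal F(f,\lambda)=f-2(\lambda^2-d\partial_x^2)^{-1}\mathcal N(f),\qquad f\in H^1,\ \lambda>0 .
$$

Multiplication by a continuous function vanishing at infinity is compact from $H^1$ to $L^2$. Dominated convergence in $r$ then shows that $\mathcal N'(f):H^1\to L^2$ is compact. Hence $\partial_f\mathcal F$ is a compact perturbation of the identity.

We can therefore apply Lyapunov–Schmidt reduction near any ground state. The nearby zeros of $\mathcal F$ have the form $(\Gamma(\zeta),\lambda(\zeta))$, where $\zeta$ ranges over the zero set $\mathcal Z$ of finitely many analytic functions on a compact finite-dimensional cube. The maps $\Gamma$ and $\lambda$ are analytic near that cube. Finitely many such charts $(\Gamma_j,\mathcal Z_j)$ contain a translate of every ground state with energy in $J$. Consequently,

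$$
H_*(E)=\min\{H(\Gamma_j(\zeta)):\ \zeta\in\mathcal Z_j,\ \|\Gamma_j(\zeta)\|^2=E\},\qquad E\in J,
$$

where the minimum is over $j$ and $\zeta$. The graph of $H_*$ on $J$ is thus a set of the kind described above. So are the sets

$$
\{(E,\zeta):\ E\in J,\ \zeta\in\mathcal Z_j,\ \|\Gamma_j(\zeta)\|^2=E,\ H(\Gamma_j(\zeta))=H_*(E)\}.
$$

Decompose all of them into cells, with $E$ as first coordinate. Put into $\Sigma$ the finitely many endpoints of the projections of these cells. Doing this for $J=[2^k,2^{k+1}]$, $k\in\mathbb Z$, defines $\Sigma$.

If $E_0\notin\Sigma$, every ground state of energy $E_0$ has a translate in a cell lying over an open interval. An analytic section of that cell gives the curve $f_E$. The equation $\mathcal F=0$ raises analyticity in $H^1$ to analyticity in every $H^k$. This proves (ii), and shows that $H_*(E)=H(f_E)$ is analytic.

Differentiating and using (2.2) gives $H_*'=-\lambda^2/2$. The formula for $K_0$ follows from (2.2) and $d\|f'\|^2=2H_*+Q$. Finally, (2.2) gives $(H_*/E)'=-Q/2E^2$. By concavity of $H_*/E$, we conclude that $H_*''\le2(H_*/E)'=-Q/E^2$. ∎

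### 3. A map with non-unique ground states

Let $\mu$ place mass $\frac12$ at each of the points $\pm s$. This describes two nonlinear sections separated by lumped dispersive elements, and the Fourier kernel is real. We claim that, for fixed $E$ and large $s$, no ground state is equivalent to its complex conjugate under translations, reflections and phase rotations. Since conjugation preserves $H$, the ground states are then neither unique nor real.

Let $H^s$ denote the Hamiltonian of this map, and $H^\infty$ that of a single mass $\frac12$ at the origin. Testing with $T_{-s}$ applied to a minimizer of $H^\infty$ gives $H_*^s(E)\le H_*^\infty(E)<0$.

Take ground states $f_s$ along any sequence $s\to\infty$. Argue as in Appendix 1, passing to a subsequence, translating and conjugating if necessary. We obtain $T_sf_s\rightharpoonup g\ne0$. Put $w_s=f_s-T_{-s}g$ and $\theta=\|g\|^2/E$. Dispersion gives $\|T_{-2s}g\|_{L^4}\to0$. The Brezis–Lieb lemma and (A.1) then yield

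$$
H_*^s(E)=H^\infty(g)+H^s(w_s)+o(1)\ge\big(\theta^2+(1-\theta)^2\big)H_*^s(E)+o(1).
$$

Hence $\theta=1$. It follows that $\|T_sf_s\|_{L^4}\to\|g\|_{L^4}>0$, while $\|T_{-s}f_s\|_{L^4}\to0$. Conjugation exchanges these two norms, and the other symmetries preserve each of them. This proves the claim.

## References

1. J. Li, E. Spiller and G. Biondini, Phys. Rev. A **75**, 053818 (2007); arXiv:nlin/0701021.
2. J. P. Gordon and H. A. Haus, Opt. Lett. **11**, 665 (1986).
3. J. P. Gordon and L. F. Mollenauer, Opt. Lett. **15**, 1351 (1990).
4. I. R. Gabitov and S. K. Turitsyn, Opt. Lett. **21**, 327 (1996).
5. M. J. Ablowitz and G. Biondini, Opt. Lett. **23**, 1668 (1998).
6. R. O. Moore, G. Biondini and W. L. Kath, SIAM J. Appl. Math. **67**, 1418 (2007).
7. E. T. Spiller and G. Biondini, SIAM J. Appl. Dyn. Syst. **9**, 432 (2010).
8. T. I. Lakoba and D. E. Pelinovsky, Chaos **10**, 539 (2000).
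9. V. Zharnitsky, E. Grenier, C. K. R. T. Jones and S. K. Turitsyn, Physica D **152–153**, 794 (2001).
10. M.-R. Choi, D. Hundertmark and Y.-R. Lee, arXiv:2003.09076.
11. A. Debussche and E. Gautier, Ann. Appl. Probab. **18**, 178 (2008).
12. A. de Bouard and A. Debussche, Ann. Inst. H. Poincaré C **24**, 251 (2007).
13. R. W. S. Westdorp and H. J. Hupkes, arXiv:2504.17407.
14. J. Holmer and K. Z. Zhang, arXiv:2611.37818.
15. V. S. Grigoryan, C. R. Menyuk and R.-M. Mu, J. Lightwave Technol. **17**, 1347 (1999).
16. J. C. Bronski and R. L. Jerrard, Math. Res. Lett. **7**, 329 (2000).
17. V. Benci, M. Ghimenti and A. M. Micheletti, arXiv:1104.3989.
18. G. Glaeser, Ann. Inst. Fourier **13**, 203 (1963).
19. E. N. Dancer, Proc. London Math. Soc. **27**, 747 (1973).
20. W. R. Green and D. Hundertmark, Lett. Math. Phys. **106**, 221 (2016).
21. G. Falkovich, I. Kolokolov, V. Lebedev and S. K. Turitsyn, Phys. Rev. E **63**, 025601 (2001).
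22. H. Brezis and E. H. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983).
23. L. van den Dries and C. Miller, Israel J. Math. **85**, 19 (1994); Duke Math. J. **84**, 497 (1996).
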